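\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{obs}[lemma]{Observation}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\ed}{\mathrel{\text{---}}}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\numberwithin{equation}{section}

\title{The automaton property of Hecke--Kiselman algebras\\ of arbitrary digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Hecke--Kiselman algebra of every finite simple digraph, in which arrows and unoriented edges may occur together, is an automaton algebra with respect to every deg-lex order. This was known when the digraph has only arrows or only edges. The proof gives an explicit Gr\"obner basis and solves the word problem for all Hecke--Kiselman monoids. The automaton can be computed from the digraph. Hence the Gelfand--Kirillov dimension is computable, and it is decidable whether a Hecke--Kiselman monoid is finite.
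\end{abstract}

\section{Introduction}

Let $\Theta$ be a finite simple digraph with vertex set $V$. This means that two distinct vertices $s,t$ are either not connected ($s\perp t$), or joined by one unoriented edge ($s\ed t$), or joined by one arrow ($s\to t$ or $t\to s$). The Hecke--Kiselman monoid $\HK_\Theta$ of Ganyushkin and Mazorchuk~\cite{GM} is generated by $V$, subject to the relations
\begin{itemize}
\item[(i)] $s^2=s$ for $s\in V$,
\item[(ii)] $st=ts$ if $s\perp t$,
\item[(iii)] $sts=tst$ if $s\ed t$,
\item[(iv)] $sts=tst=st$ if $s\to t$.
\end{itemize}

Two extreme cases are well understood. If $\Theta$ has no arrows, then $\HK_\Theta$ is the $0$-Hecke monoid of a Coxeter group, and it has the same reduced words as that group~\cite{Ts}. By a theorem of Brink and Howlett~\cite{BH}, its normal words form a regular language. Thus the algebra $k[\HK_\Theta]$ over a field $k$ is automaton in the sense of Ufnarovskii~\cite{U}. If $\Theta$ has only arrows, then M\c{e}cel and Okni\'nski~\cite{MO} found a Gr\"obner basis of $k[\HK_\Theta]$ and deduced the same property. For these oriented graphs there are also the normal forms of Aragona and D'Andrea~\cite{AD2}, a growth alternative~\cite{MOg}, and Wiertel's formula for the Gelfand--Kirillov dimension~\cite{W}. Oriented cycles were studied in detail in~\cite{OW} and~\cite{L}.

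Much less is known when both kinds of connections occur. The lack of a description of the reduced expressions was pointed out in~\cite{AD2}. The question of when $\HK_\Theta$ is finite was answered for $|V|\le4$ in~\cite{AD1}, and it is recorded as open in~\cite{AD1,MO}. Our main result removes the assumption on the digraph from the main theorem of~\cite{MO}.

\begin{theorem}\label{main}
Let $\Theta$ be an arbitrary finite simple digraph. Then $k[\HK_\Theta]$ is an automaton algebra with respect to every deg-lex order on the free monoid generated by $V$. A finite automaton accepting the normal words can be computed from $\Theta$ and the order.
\end{theorem}

\begin{corollary}\label{cor}
Let $\Theta$ be a finite simple digraph.
\begin{itemize}
\item[(a)] The growth series of $\HK_\Theta$ with respect to $V$ is rational.
\item[(b)] Either $\GK(k[\HK_\Theta])$ is an integer, or $\HK_\Theta$ contains a free submonoid of rank two.
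\item[(c)] There is an algorithm which, given $\Theta$, computes $\GK(k[\HK_\Theta])$, decides whether $\HK_\Theta$ is finite, and computes its cardinality if it is.
\end{itemize}
\end{corollary}

Part (c) is an algorithmic answer to the finiteness question. We do not obtain a list of the digraphs for which $\HK_\Theta$ is finite.

We work in the Coxeter group obtained from $\Theta$ by giving every arrow the label $\infty$. The cancellations $twt=tw$ and $twt=wt$ of the oriented case~\cite{KM,MO,AD2} are replaced by rules that delete the last or the first letter of a word $svt$, where $s$ and $t$ may differ. As in~\cite{AD2}, we prove that the deletions are confluent modulo the length-preserving relations, which now include the braid relations. The words $v$ are modelled on a factorization in Coxeter groups due to Deodhar~\cite{D}, see also~\cite{BH2}. The proof of regularity relies on the finiteness of the set of small roots~\cite{BH}.

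Section~\ref{back} contains the background and the basic properties of the words $v$. In Section~\ref{grob} we solve the word problem and obtain a Gr\"obner basis. In Section~\ref{auto} we prove Theorem~\ref{main} and Corollary~\ref{cor}, and we give an example of exponential growth for a digraph with no cycles.

\section{Definitions and auxiliary results}\label{back}

Let $F$ be the free monoid on $V$. We write $1$ for the empty word and $|u|$ for the length of $u\in F$. Fix a linear order on $V$ and the induced deg-lex order on $F$. A word is \emph{normal} if it is the least word representing its element of $\HK_\Theta$. The algebra $k[\HK_\Theta]$ is \emph{automaton} if the normal words form a regular language. Suppose that $T$ is a set of pairs of words $(u,u')$ such that $u>u'$ and $u=u'$ in $\HK_\Theta$. The differences $u-u'$ form a \emph{Gr\"obner basis} precisely when every word that is not normal has one of the leading words $u$ as a factor.

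Let $W$ be the Coxeter group generated by $V$ in which $st$ has order $2$ if $s\perp t$, order $3$ if $s\ed t$, and infinite order if $s,t$ are joined by an arrow. Its length function is denoted by $\ell$. The term \emph{reduced} always refers to $W$. A letter $s$ is a \emph{left descent} of $w\in W$ if $\ell(sw)<\ell(w)$.

A \emph{braid move} replaces a factor $st$ by $ts$, where $s\perp t$, or a factor $sts$ by $tst$, where $s\ed t$. We write $u\approx v$ if $u$ and $v$ are connected by braid moves. Such words are equal both in $W$ and in $\HK_\Theta$. We use the following standard facts, see~\cite{BB}.
\begin{itemize}
\item[(C1)] Reduced words $u,v$ are equal in $W$ if and only if $u\approx v$.
\item[(C2)] If $s$ is a left descent of a reduced word $w$, then $w$ has a prefix $pe$, with $e\in V$, such that $sp=pe$ in $W$.
\item[(C3)] If $s\ne a$ are left descents of $w\in W$, then $sa$ has finite order $m$, and some reduced word for $w$ begins with the alternating word $sa\cdots$ of length $m$.
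\end{itemize}

We \emph{follow} an occurrence of a letter through a braid move by reversing the order of the positions in the replaced factor and keeping all other positions. To the displayed occurrence of $z$ in a word $pzq$ we attach the reflection $pzp^{-1}\in W$. It does not change when the letter is followed through a move. Distinct positions of a reduced word have distinct reflections.

For $s\in V$ put
\[
J^0_s=\{z: z\perp s\},\qquad J^+_s=J^0_s\cup\{z:s\to z\},\qquad J^-_s=J^0_s\cup\{z:z\to s\},\qquad J^*_s=J^+_s\cup J^-_s .
\]
Let $\e\in\{0,+,-,*\}$. There are two kinds of \emph{$\e$-links}:
\begin{itemize}
\item a \emph{short link} from $s$ to $s$ is a letter $z\in J^\e_s$;
\item a \emph{long link} from $s$ to $a$ is the word $as$, where $a\ed s$.
\end{itemize}
An \emph{$\e$-chain} from $s$ to $t$ is a word $l_1\cdots l_r$, $r\ge0$, where $l_i$ is an $\e$-link from $s_{i-1}$ to $s_i$, with $s_0=s$ and $s_r=t$. Define
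\[
R^\e(s,t)=\{v\in F: v\approx w\text{ for some $\e$-chain $w$ from $s$ to $t$}\}.
\]
Then $R^0(s,t)\subseteq R^\pm(s,t)\subseteq R^*(s,t)$ and $R^\e(s,a)R^\e(a,t)\subseteq R^\e(s,t)$. Checking one link at a time gives
\begin{equation}\label{slide}
sv\approx vt\qquad\text{for } v\in R^0(s,t).
\end{equation}
Reversal of words maps $R^\e(s,t)$ onto $R^\e(t,s)$. Hence each statement about these sets has a mirror version.

We attach a linear action to each $\e$. For distinct $x,z\in V$, put $c^\e(x,z)=0$ if $z\in J^\e_x$, put $c^\e(x,z)=1$ if $x\ed z$, and put $c^\e(x,z)=2$ otherwise. Let $(\alpha_x)_{x\in V}$ be the standard basis of $\mathbb Z^V$. For $\beta=\sum\beta_x\alpha_x$ define $\hgt(\beta)=\sum\beta_x$ and
\[
\beta\cdot_\e z=\beta+d^\e_z(\beta)\alpha_z,\qquad\text{where}\quad d^\e_z(\beta)=-2\beta_z+\sum_{x\ne z}c^\e(x,z)\beta_x .
\]
This extends to a right action of $F$, in which each letter acts as an involution. The \emph{$(\e,s)$-step} of the displayed letter of a word $pzq$ is the integer $d^\e_z(\alpha_s\cdot_\e p)$.

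Suppose that $d^\e_a(\beta)=i$ and $d^\e_b(\beta)=j$. If $a\perp b$, then the steps made from $\beta$ along $ab$ are $i,j$, and along $ba$ they are $j,i$. If $a\ed b$, then the steps along $aba$ are $i,i+j,j$, and along $bab$ they are $j,i+j,i$. It follows that we have an action of $W$, and that \emph{a letter keeps its step when it is followed through a braid move}.

A word is \emph{$(\e,s)$-small} if all its $(\e,s)$-steps lie in $\{-1,0,1\}$. This property passes to prefixes and is invariant under $\approx$. We also apply it to elements of $W$, through their reduced words. Put
\[
\Sigma^\e=\{\alpha_s\cdot_\e u: s\in V,\ u\in F\text{ is $(\e,s)$-small}\}.
\]
For $\e=0$ our action is the geometric representation of $W$, written as $\beta\cdot_0u=u^{-1}(\beta)$. For $\e=*$ it comes from the geometric representation of the Coxeter group of the graph obtained by erasing all arrows of $\Theta$. In both cases $d_z^\e(\beta)=-2(\beta\,|\,\alpha_z)$ for the usual bilinear form. We need two more known facts.
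\begin{itemize}
\item[(C4)] For $u\in W$, the length $\ell(u)$ is the number of positive roots $\gamma$ such that $\gamma\cdot_0u$ is negative. The root $\alpha_s\cdot_0u$ is negative if and only if $s$ is a left descent of $u$. The reflection associated with this root is $u^{-1}su$.
\item[(C5)] The sets $\Sigma^0$ and $\Sigma^*$ are finite and consist of positive roots.
\end{itemize}
For (C4) see \cite[Chapter 4]{BB}. Fact (C5) follows from the theorem of Brink and Howlett~\cite{BH}, see also \cite[Section 4.7]{BB}: the small roots of a finitely generated Coxeter group form a finite set of positive roots, which contains the simple roots and contains $z(\beta)$ whenever it contains $\beta$ and $|(\beta\,|\,\alpha_z)|<1$.

\begin{lemma}\label{steps}
If $v\in R^\e(s,t)$, then $v$ is $(\e,s)$-small and $\alpha_s\cdot_\e v=\alpha_t$. For a given $s$, a word has at most one prefix of the form $vt$ with $t\in V$ and $v\in R^*(s,t)$.
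\end{lemma}

\begin{proof}
An $\e$-link from $a$ to $b$ sends $\alpha_a$ to $\alpha_b$. A short link makes the step $0$, and a long link makes the steps $1,-1$. This proves the first assertion. In the second assertion, $t$ must be the first letter of the word with $(*,s)$-step $-2$.
\end{proof}

The next lemma is a special case of Deodhar's factorization~\cite{D}. We include the short proof.

\begin{lemma}\label{deo}
If $pe$ is reduced, $s,e\in V$, and $sp=pe$ in $W$, then $p\in R^0(s,e)$. Consequently, a reduced word with left descent $s$ has a prefix $pe$ with $p\in R^0(s,e)$.
\end{lemma}

\begin{proof}
We use induction on $|p|$. If $p=1$, then $s=e$. Otherwise let $a$ be the first letter of $p$. The word $sp$ is reduced, so $a\ne s$. Both $s$ and $a$ are left descents of $sp=pe$. By (C3) and (C1), we have $p\approx lp'$, where $l$ is a $0$-link from $s$ to some $s'$. Since $sl\approx ls'$, we get $s'p'=p'e$ in $W$, and induction applies. The last assertion follows from (C2).
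\end{proof}

We can now cancel links from the beginning of a word in $R^\e(s,t)$.

\begin{lemma}\label{cancel}
Let $zv\in R^\e(s,t)$ be reduced, where $z\in V$. Then $z\in J^\e_s$ or $z\ed s$. Moreover:
\begin{itemize}
\item[(a)] if $z\in J_s^\e$, then $v\in R^\e(s,t)$;
\item[(b)] if $z\ed s$, then $v\approx peq$ for some $e\in V$, $p\in R^\e(s,e)$ and $q\in F$;
\item[(c)] if $z\ed s$ and $v=sv'$, then $v'\in R^\e(z,t)$.
\end{itemize}
\end{lemma}

\begin{proof}
The $(\e,s)$-step of the initial letter $z$ is $-2$ if $z=s$, and $c^\e(s,z)$ otherwise. By Lemma~\ref{steps} it must be $0$ or $1$, which is the first assertion.

Transform $zv$ into an $\e$-chain $pbr$ from $s$ to $t$, where $b$ is the letter obtained by following $z$. The reflection and the step are preserved. So $zp=pb$ in $W$, whence $v\approx pr$ by (C1). If the step is $0$, then $b$ is a short link and $pr$ is again a chain. This proves (a).

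If the step is $1$, then $b$ is the first letter of a long link $be$. Thus $r=eq$, where $p$ is a chain from $s$ to $e$ and $q$ is a chain from $b$ to $t$. This proves (b).

Assume in addition that $v=sv'$. Then $s$ is a left descent of $peq$. By Lemma~\ref{deo}, this word has a prefix $p'e'$ with $p'\in R^0(s,e')$. By Lemma~\ref{steps}, this prefix is $pe$. Hence $sv'\approx peq\approx spq$, and so $v'\approx pq$. Finally, $zp=pb$ gives $p\in R^0(z,b)$ by Lemma~\ref{deo}. Therefore $pq\in R^\e(z,t)$.
\end{proof}

Repeated use of (a) and (c) shows that if $p$ is an $\e$-chain from $s$ to $s'$ and $pv$ is reduced, then
\begin{equation}\label{strip}
pv\in R^\e(s,t)\iff v\in R^\e(s',t).
\end{equation}

\begin{lemma}\label{both}
A reduced word in $R^+(s,t)\cap R^-(s,t)$ belongs to $R^0(s,t)$.
\end{lemma}

\begin{proof}
We may assume that the word is a nonempty $+$-chain. If its first link is short, then it lies in $J^+_s\cap J^-_s=J^0_s$ by Lemma~\ref{cancel}. So the first link is a $0$-link in any case. Remove it by \eqref{strip}, and use induction on the length.
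\end{proof}

\section{Gr\"obner basis in the case of arbitrary digraphs}\label{grob}

A \emph{redex} of sign $\e\in\{+,-\}$ is a word $svt$ with $s,t\in V$ and $v\in R^\e(s,t)$. A redex may have both signs. A \emph{deletion} is one of the operations
\[
x\,svt\,y\Rightarrow x\,sv\,y\quad\text{if }v\in R^+(s,t),\qquad\qquad
x\,svt\,y\Rightarrow x\,vt\,y\quad\text{if }v\in R^-(s,t),
\]
where $x,y\in F$. Reversing all words and all arrows interchanges the two kinds of deletions. This is the symmetry to which we refer below.

Deletions do not change the element of $\HK_\Theta$. Indeed, for a $+$-link $l$ from $a$ to $b$, the defining relations give $alb=al$. So if $ga=g$ in $\HK_\Theta$, then $(gl)b=gl$. Starting from $g=s$, we get $svt=sv$ for $v\in R^+(s,t)$. The other sign follows by symmetry.

A word is \emph{reducible} if it has a redex as a factor, and \emph{irreducible} otherwise. \emph{Irreducible words are reduced.} Indeed, a word that is not reduced has a suffix $sw$ such that $w$ is reduced with left descent $s$, and $sw$ begins with a redex by Lemma~\ref{deo}.

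\begin{theorem}\label{basis}
Let $\Theta$ be a finite simple digraph.
\begin{itemize}
\item[(a)] The irreducible words are exactly the shortest representatives of the elements of $\HK_\Theta$. Two irreducible words $u,u'$ are equal in $\HK_\Theta$ if and only if $u\approx u'$.
\item[(b)] Let $T$ consist of the following pairs, where $s,t\in V$ and $v$ is reduced:
\begin{itemize}
\item[(i)] $(svt,sv)$ for $v\in R^+(s,t)$,
\item[(ii)] $(svt,vt)$ for $v\in R^-(s,t)$,
\item[(iii)] $(vt,sv)$ for $v\in R^0(s,t)$ beginning with a letter greater than $s$.
\end{itemize}
Then $\{u-u':(u,u')\in T\}$ is a Gr\"obner basis of $k[\HK_\Theta]$.
\end{itemize}
\end{theorem}

The classes of $\approx$ are finite and can be listed, so (a) solves the word problem for $\HK_\Theta$. For an oriented graph there are no long links, and (b) recovers the three families of \cite[Theorem 3.1]{MO}.

The proof begins with the effect of a braid move on a redex. If an occurrence $c$ of a letter is marked in a word $m$, then $m_c$ denotes the word with this occurrence removed.

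\begin{lemma}\label{carry}
Let $m=vcy$, where $c$ is a marked letter and $v\in R^\e(s,c)$. Assume that every word $\approx m$ is irreducible. Apply a braid move to $m$ and follow the mark, obtaining $m'=v'c'y'$. Then the marked letter is not the middle letter of a replaced factor of length three, $v'\in R^\e(s,c')$, and $m_c\approx m'_{c'}$. If the move involves the mark, then $m_c=m'_{c'}$.
\end{lemma}

\begin{proof}
There is nothing to prove if the move does not involve the mark. If the mark is the first letter of the replaced factor, then the move replaces $cl$ by $lc'$, where $l$ is a $0$-link from $c$ to $c'$. So $v'=vl\in R^\e(s,c')$. If the mark is the last letter, then the move replaces $lc$ by $c'l$, where $l$ is a $0$-link from $c'$ to $c$. Now $v=v'l$ is reduced, and $v'\in R^\e(s,c')$ by the mirror version of \eqref{strip}. In both cases $m_c=m'_{c'}$.

Suppose that the mark is the middle letter. Then $v=v_0a$ and $y=ay_0$, where $a\ed c$. The mirror version of Lemma~\ref{cancel}(b) gives $v_0\approx qep$ with $p\in R^\e(e,c)$. Hence
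\[
m\approx v_0\,cac\,y_0\approx q\,(epc)\,ac\,y_0 .
\]
For $\e\in\{0,+,-\}$ the factor $epc$ is a redex, which is a contradiction. Here and in the rest of the paper $\e$ is restricted to these three values.
\end{proof}

\begin{lemma}\label{braid}
Let $u$ be reducible, and let $u'$ be obtained from $u$ by one braid move. Then there are deletions $u\Rightarrow u_1$ and $u'\Rightarrow u_1'$ with $u_1\approx u_1'$. In particular, irreducibility is invariant under $\approx$.
\end{lemma}

\begin{proof}
We use induction on $|u|$. The words $st$ with $s\perp t$ and $sts$ with $s\ed t$ are irreducible. So the move does not involve all letters of $u$. By symmetry we may assume that $u=sm$ and $u'=sm'$, where $s\in V$ and the move transforms $m$ into $m'$. If $m$ is reducible, we apply the induction hypothesis.

Otherwise every word $\approx m$ is irreducible, again by induction, and $u$ has a prefix $svc$ that is a redex. By Lemma~\ref{carry}, $u'$ begins with a redex $sv'c'$ of the same sign. The two deletions give $sm_c\approx sm'_{c'}$ if the sign is $+$, and $m\approx m'$ if it is $-$.
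\end{proof}

\begin{obs}\label{persist}
Let $w$ be a $+$-chain from $s$ to $t$, let $x\in F$, and let $w'$ be obtained by removing one letter of $w$.
\begin{itemize}
\item[(a)] If this letter is not the first letter of a long link, then $sw't\Rightarrow sw'$.
\item[(b)] If this letter is the last letter of a redex of sign $+$ in $xsw$, then $xsw't$ and $xsw'$ can be transformed into the same word by deletions.
\end{itemize}
\end{obs}

\begin{proof}
If a short link is removed, then $w'$ is still a chain. Otherwise write $w=p\,ae\,q$, where $ae$ is the long link concerned, $p$ is a chain from $s$ to $e$, and $q$ is a chain from $a$ to $t$. If $e$ is removed, then $sw't$ ends with the redex $aqt$ of sign $+$. This proves (a).

In (b) it remains to consider the removal of $a$. By assumption $xsp$ ends with a word $s'v$, where $v\in R^+(s',a)$. Using the redexes $spe$ and $s'vqt$, we get
\[
xspeqt\Rightarrow xspqt\Rightarrow xspq,\qquad xspeq\Rightarrow xspq.\qedhere
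\]
\end{proof}

We say that $u$ \emph{leads to} $u'$ if $u'$ is obtained from $u$ by a sequence of braid moves and deletions.

\begin{lemma}\label{confl}
The irreducible words to which a given word leads form a single class of $\approx$.
\end{lemma}

\begin{proof}
We use induction on the length $n$ of the word. For words of length less than $n$, write $f\sim g$ if they lead to the same irreducible words. This is an equivalence relation, and by induction $f\sim g$ whenever $f$ leads to $g$. The induction hypothesis applied to a factor also gives
\begin{equation}\label{factor}
xf_1y\sim xf_2y\quad\text{if $|xfy|=n$, $xy\neq1$, and $f$ leads to shorter words $f_1$ and $f_2$.}
\end{equation}
By Lemma~\ref{braid}, it is enough to show that the results of any two deletions in one word $u$ of length $n$ are equivalent under $\sim$. Write $u=smt$ with $s,t\in V$.

\medskip\noindent
\emph{Case 1. The word $u$ is a redex.} By Lemma~\ref{steps} and its mirror version, every other redex in $u$ lies in $m$. If $m$ is irreducible, then two different deletions are possible only when $m\in R^+(s,t)\cap R^-(s,t)$. Their results satisfy $sm\approx mt$ by Lemma~\ref{both} and \eqref{slide}.

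Let $m$ be reducible. By \eqref{factor}, all words $sm_1t$, where $m$ leads to a shorter word $m_1$, are equivalent. By symmetry it suffices to show that $sm$ is equivalent to one of them when $m\in R^+(s,t)$. Choose a $+$-chain $w\approx m$ from $s$ to $t$. It is reducible by Lemma~\ref{braid}. Let $w\Rightarrow w'$ be a deletion in a shortest redex of $w$. Then $sm\sim sw'$, and we need $sw'\sim sw't$.

This follows from Observation~\ref{persist}, unless the deletion has sign $-$ and removes the first letter of a long link. We show that this cannot happen. We would have $w=p\,ae\,q$, where $e\ed a$ and $q\in R^+(a,t)$. The redex would be $a\,ev\,b$, where $vb$ is a prefix of $q$ and $ev\in R^-(a,b)$. The word $ev$ is irreducible, because the redex is a shortest one. Lemma~\ref{cancel}(b) gives $v\approx p'gq'$ with $p'\in R^-(a,g)$. So $v$, and hence $q$, contains a letter with $(*,a)$-step $-2$. This contradicts Lemma~\ref{steps}, since $q\in R^*(a,t)$.

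\medskip\noindent
\emph{Case 2. The word $u$ is not a redex.} If both redexes lie in $sm$, or both lie in $mt$, we apply \eqref{factor}. So let one of them be a proper prefix $A=svc$ and the other a proper suffix $B=dv't$. We mark the letters $c$ and $d$, which both lie in $m$. If $m$ is reducible, then by \eqref{factor} both results are equivalent to the result of a deletion in $m$. Hence we assume that $m$ is irreducible.

By Lemma~\ref{braid}, we may apply Lemma~\ref{carry} and its mirror version to $m$. Thus we are free to perform braid moves on $m$, following the two marks. The prefix $A$ and the suffix $B$ determined by the marks remain redexes of the same signs, and the results of the two deletions stay in their classes of $\approx$. We keep the names $c,d$ for the marks. Up to symmetry there are three subcases.

\smallskip\noindent
\emph{Subcase (a). $A$ has sign $-$ and $B$ has sign $+$.} The results are $mt$ and $sm$. Both lead to $m$.

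\smallskip\noindent
\emph{Subcase (b). Both signs are $+$.} The results are $sm_ct$ and $sm$. Since $sm\Rightarrow sm_c$, we need $sm_ct\sim sm_c$. We may assume that $v'$ is a $+$-chain. If $c$ precedes $d$, then $B$ is still a suffix of $sm_ct$. If the marks coincide, then $m_c=vv'\in R^+(s,t)$. If $c$ lies in $v'$, we apply Observation~\ref{persist}(b).

\smallskip\noindent
\emph{Subcase (c). $A$ has sign $+$ and $B$ has sign $-$.} The results are $sm_ct$ and $sm_dt$, so we may assume that the marks are distinct. Let $m_{cd}$ be the word with both of them removed. If $c$ precedes $d$ after some braid moves, then $A$ and $B$ become disjoint, and both results lead to $sm_{cd}t$.

So assume that $d$ precedes $c$ after every sequence of braid moves. Then no move involves both marks, as it would reverse their order. By Lemma~\ref{carry}, a move involving one mark does not change $m_{cd}$. Hence the class of $m_{cd}$ under $\approx$ does not depend on the moves performed. We prove that $sm_dt\sim sm_{cd}t$. By symmetry this also gives $sm_ct\sim sm_{cd}t$, which completes the proof.

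We may assume that $v$ is a $+$-chain. It contains the mark $d$. By Observation~\ref{persist}(a), we have $sm_dt\Rightarrow sm_{cd}t$, unless $d$ is the first letter of a long link. In the latter situation
\[
m=p\,de\,q\,c\,y,\qquad e\ed d,\qquad q\in R^+(d,c),\qquad eqcy=v'\in R^-(d,t).
\]
By Lemma~\ref{cancel}(b), some word $\approx qcy$ has a prefix $p'g$ with $p'\in R^-(d,g)$. By Lemma~\ref{carry}, the irreducible word $qcy$ itself has such a prefix. By Lemma~\ref{steps}, this prefix is $qc$. Thus $q\in R^+(d,c)\cap R^-(d,c)$, and $q\in R^0(d,c)$ by Lemma~\ref{both}. Sliding the marked letter $c$ to the left through $q$, as in \eqref{slide}, we get $m\approx p\,ded\,qy$, with the marks on the outer letters of $ded$. The braid move on $ded$ involves both marks, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basis}]
Braid moves and deletions are valid in $\HK_\Theta$. Conversely, they imply the defining relations: we have $ss\Rightarrow s$, and for $s\to t$ we have $sts\Rightarrow st$ and $tst\Rightarrow st$. By Lemma~\ref{confl}, two words are therefore equal in $\HK_\Theta$ if and only if they lead to the same irreducible words. This proves (a).

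For every $(u,u')\in T$ we have $u>u'$ and $u=u'$ in $\HK_\Theta$. Let $w$ be a word that is not normal. If $w$ is reducible, take a shortest redex $svt$ in $w$. Then $v$ is irreducible, hence reduced, and $svt$ is a leading word of type (i) or (ii). If $w$ is irreducible, then by (a) there is a smaller word $\approx w$. So $w=xay\approx xsy'$ with letters $s<a$. Then $s$ is a left descent of $ay$. By Lemma~\ref{deo}, $ay$ has a prefix $vt$ with $v\in R^0(s,t)$. Since $a\ne s$, the word $v$ is nonempty, and $vt$ is a leading word of type (iii).
\end{proof}

\section{The automaton property}\label{auto}

Let $L^\e(s,t)$ be the set of reduced words in $R^\e(s,t)$. In view of Theorem~\ref{basis}, our remaining task is to prove the following statement.

\begin{proposition}\label{reg}
For $\e\in\{0,+,-\}$ and $s,t\in V$, the language $L^\e(s,t)$ is regular, and an automaton accepting it can be computed from $\Theta$.
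\end{proposition}

The steps alone do not recognize this language. For instance, let the only connections be $s\ed a$, $y\ed z$, $s\to y$ and $a\to z$. Then $ayzs\approx y\,as\,z$ lies in $R^+(s,a)$. The word $azys$ has the same $(+,s)$-steps, but it is not a chain and admits no braid move. We will use the Myhill--Nerode theorem instead, and show that a bounded amount of information about $u$ determines the words $v$ with $uv\in L^\e(s,t)$.

Fix $\e$ and $t$. Links and chains will mean $\e$-links and $\e$-chains. We now calculate in $W$. A product of elements of $W$ is \emph{reduced} if its length is the sum of the lengths of the factors. We call $u$ a \emph{prefix} of $w\in W$ if $w=uv$ is a reduced product for some $v$. Let $M_s\subseteq W$ be the image of $L^\e(s,t)$. By (C1), $L^\e(s,t)$ is the set of all reduced words for the elements of $M_s$.

Put
\[
h(s,u)=\hgt(\alpha_s\cdot_*u),\qquad H=\max\{\hgt(\beta):\beta\in\Sigma^0\cup\Sigma^*\}.
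\]
By Lemma~\ref{steps} and (C5),
\begin{equation}\label{height}
1\le h(s,u)\le H\qquad\text{if $u$ is a prefix of an element of $M_s$.}
\end{equation}
Let $\E$ be the finite set of reflections associated with the roots in $\Sigma^0$.

\begin{obs}\label{pass}
Let $uv$ be a reduced product, and let $z$ be a left descent of $uv$ but not of $u$. Then $u$ is $(0,z)$-small, $h(z,u)\ge1$, and $r=u^{-1}zu$ belongs to $\E$. Moreover, $\ell(rv)=\ell(v)-1$, and $zuv=u(rv)$ is a reduced product of $u$ and $rv$.
\end{obs}

\begin{proof}
Concatenate reduced words for $u$ and $v$. By Lemma~\ref{deo}, the result has a prefix $pe$ with $p\in R^0(z,e)$. The letter $e$ lies in the word for $v$, because $z$ is not a left descent of $u$. So the word for $u$ is a prefix of $p$, and it is both $(0,z)$-small and $(*,z)$-small. Together with (C4) and (C5), this gives the first three assertions. Removing $e$ gives a reduced word for $zuv$, which proves the rest.
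\end{proof}

A pair $(s,u)\in V\times W$ is \emph{blocked} if no link starting at $s$ is a prefix of $u$. Let $\B$ be the set of blocked pairs $(s,u)$ such that $u$ is $(0,s)$-small. The next lemma is similar in spirit to the finiteness of the set of low elements of a Coxeter group~\cite{DH}.

\begin{lemma}\label{finite}
The set $\B$ is finite and can be computed.
\end{lemma}

\begin{proof}
Let $(s,u)\in\B$, and put $\lambda_a(u)=\hgt(\alpha_a\cdot_0u)$ for $a\in V$. If $a$ is not a left descent of $u$, then $\lambda_a(u)>0$. Let $a$ be a left descent. As $u$ is $(0,s)$-small, we have $a\perp s$ or $a\ed s$. The pair is blocked, so $a\ed s$ and $s$ is not a left descent of $au$. By (C4), the root
\[
\alpha_s\cdot_0au=(\alpha_s+\alpha_a)\cdot_0u
\]
is positive. Since $\alpha_s\cdot_0u\in\Sigma^0$, we get $\lambda_a(u)>-\lambda_s(u)\ge-H$. Thus all coordinates of $\lambda(u)\in\mathbb Z^V$ exceed $-H$.

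Suppose that $\B$ is infinite. By Dickson's lemma there are distinct elements $u_1,u_2,\ldots$ such that $\lambda(u_1)\le\lambda(u_2)\le\cdots$ coordinatewise. By (C4), $\ell(u_i)$ is the number of positive roots $\gamma$ with $\sum_a\gamma_a\lambda_a(u_i)<0$. So $\ell(u_i)\le\ell(u_1)$ for all $i$, which is impossible.

Membership in $\B$ is decidable. If $(s,u)\in\B$, then $(s,u')\in\B$ for every prefix $u'$ of $u$. Hence $\B$ can be listed by increasing length, stopping at the first length that does not occur.
\end{proof}

For every pair $(s,u)$, remove initial links from $u$ for as long as possible. This gives a reduced product $u=pu^\circ$, where $p$ is a reduced chain from $s$ to some $s^\circ$ and $(s^\circ,u^\circ)$ is blocked. Fix one such choice for each pair. If $uv$ is a reduced product, then so is $u^\circ v$, and \eqref{strip} and Lemma~\ref{steps} give
\begin{equation}\label{circ}
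uv\in M_s\iff u^\circ v\in M_{s^\circ},\qquad\qquad h(s,u)=h(s^\circ,u^\circ).
\end{equation}
For $u\in W$ put
\[
\theta(u)=\{(z,r)\in V\times\E: r=u^{-1}zu\}.
\]
We define functions $\tau_j$ on $V\times W$ recursively. The function $\tau_0$ is constant. For $j\ge1$ and a blocked pair $(s,u)$, let
\[
\tau_j(s,u)=
\begin{cases}
(s,u)&\text{if }(s,u)\in\B,\\[2pt]
\bigl(s,\ \theta(u),\ \{(a,\theta(au),\tau_{j-1}(a,au)): a\text{ a left descent of }u\}\bigr)&\text{otherwise.}
\end{cases}
\]
Values of the two kinds are regarded as different. For a pair that is not blocked, let $\tau_j(s,u)=\tau_j(s^\circ,u^\circ)$. Each $\tau_j$ takes finitely many values, and a bound for their number can be computed from $j$, $|V|$, $|\Sigma^0|$ and $|\B|$.

\begin{lemma}\label{type}
Assume that $\tau_j(s,u)=\tau_j(s',u')$ and $h(s,u)\le j$. If $uv$ and $u'v$ are reduced products and $uv\in M_s$, then $u'v\in M_{s'}$.
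\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$ the hypotheses contradict \eqref{height}. Let $j\ge1$. By \eqref{circ}, we may assume that both pairs are blocked. If one of them lies in $\B$, then they are equal. So assume that neither lies in $\B$. Then $s=s'$ and $u\ne1$.

Choose a reduced chain from $s$ to $t$ representing $uv$. It contains a long link, since otherwise $u$ would begin with a letter of $J^\e_s$. Taking the first long link, we get a reduced product
\[
uv=x\cdot as\cdot w,\qquad x=z_1\cdots z_i,\quad z_1,\ldots,z_i\in J^\e_s,\quad \ell(x)=i,\quad a\ed s,\quad w\in M_a .
\]
None of $z_1,\ldots,z_i$ is a left descent of $u$. We apply Observation~\ref{pass} to these letters in turn. It shows that $u^{-1}z_1u,\ldots,u^{-1}z_iu\in\E$, and that
\[
asw=uv_1,\qquad\text{where}\quad v_1=(u^{-1}xu)^{-1}v,\quad \ell(v_1)=\ell(v)-i,
\]
and the product $uv_1$ is reduced. Since $\theta(u)=\theta(u')$, we have $u^{-1}xu=u'^{-1}xu'$. Hence
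\begin{equation}\label{first}
u'v=x\,u'v_1 .
\end{equation}

We claim that $a$ is a left descent of $u$. Otherwise Observation~\ref{pass} shows that $u$ is a prefix of $sw$. The letter $s$ is a left descent of $sw$. It is not a left descent of $u$, by Lemma~\ref{cancel} applied to $uv\in M_s$. Using Observation~\ref{pass} again, we see that $u$ is $(0,s)$-small. This contradicts $(s,u)\notin\B$, and the claim follows.

The equality of the values of $\tau_j$ now shows that $a$ is also a left descent of $u'$, and that $u_1=au$ and $u_1'=au'$ satisfy
\[
\theta(u_1)=\theta(u_1'),\qquad \tau_{j-1}(a,u_1)=\tau_{j-1}(a,u'_1).
\]
The reduced product $u_1v_1=sw$ has left descent $s$. The element $u_1$ does not, because $(s,u)$ is blocked. By Observation~\ref{pass}, we have $r=u_1^{-1}su_1\in\E$ and $h(s,u_1)\ge1$, and $w=u_1v_2$ is a reduced product, where
\[
v_2=rv_1,\qquad\ell(v_2)=\ell(v)-i-1 .
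\]
Since $\alpha_s\cdot_*u=(\alpha_s+\alpha_a)\cdot_*u_1$, we get
\[
h(a,u_1)=h(s,u)-h(s,u_1)\le j-1 .
\]
Moreover, $\theta(u_1)=\theta(u'_1)$ gives $u_1'r=su_1'$. Therefore \eqref{first} becomes
\[
u'v=x\,a\,u_1'\,r\,v_2=x\cdot as\cdot u_1'\cdot v_2 .
\]
The lengths of these four factors add up to
\[
i+2+(\ell(u')-1)+(\ell(v)-i-1)=\ell(u'v),
\]
so the product is reduced. In particular $u_1'v_2$ is a reduced product. As $u_1v_2=w\in M_a$, the induction hypothesis gives $u_1'v_2\in M_a$. Since $z_1\cdots z_i\,as$ is a chain from $s$ to $a$, we conclude that $u'v\in M_s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reg}]
The finite sets $\Sigma^0$ and $\Sigma^*$ can be computed by closing the set of simple roots under the steps $0$ and $\pm1$. So $H$ is computable.

The language of reduced words is regular~\cite{BH}. Explicitly, by Lemmas~\ref{deo} and~\ref{steps} and by (C4), a word is not reduced if and only if it has a factor $avb$, with $a,b\in V$, such that $v$ is $(0,a)$-small and $\alpha_a\cdot_0v=\alpha_b$. This can be tested by keeping track of vectors in $\Sigma^0$. Hence we can compute a deterministic automaton $\mathcal A$ accepting the reduced words.

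Let $u,u'$ be reduced words that reach the same state of $\mathcal A$ and satisfy $\tau_H(s,u)=\tau_H(s,u')$. If $uv\in L^\e(s,t)$, then $u'v$ is reduced, and $h(s,u)\le H$ by \eqref{height}. Lemma~\ref{type} gives $u'v\in L^\e(s,t)$. The same holds with $u$ and $u'$ interchanged. Words that are not reduced have no continuation in $L^\e(s,t)$. Thus this language has at most $K$ Myhill--Nerode classes, for a computable number $K$. In particular, it is regular.

Every class contains a word of length less than $K$, and two different classes are separated by a continuation of length less than $K$. Membership in $L^\e(s,t)$ is decidable. So the minimal automaton is obtained by finitely many membership tests.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set of leading words of the Gr\"obner basis in Theorem~\ref{basis} is
\[
N=\bigcup_{s,t\in V}\Bigl(sL^+(s,t)t\ \cup\ sL^-(s,t)t\ \cup\ \bigcup_{a>s}\bigl(L^0(s,t)\cap aF\bigr)t\Bigr).
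\]
The set of normal words is $F\setminus FNF$. Regular languages are effectively closed under products and Boolean operations, so the theorem follows from Proposition~\ref{reg}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Compute a deterministic automaton accepting the normal words, and discard the states that lie on no accepting path. Normal words are shortest representatives. So the growth series of $\HK_\Theta$ is the generating series of a regular language, and (a) follows.

Suppose that two different simple cycles pass through one state. Their labels, read from that state, freely generate a submonoid of $F$. Its elements are factors of normal words, and hence are normal. So this submonoid embeds in $\HK_\Theta$, and the Gelfand--Kirillov dimension is infinite. Otherwise the growth is polynomial, and the dimension is the largest number of cycles met by a single path, see~\cite{U}. Finally, $\HK_\Theta$ is finite if and only if the automaton has no cycle, and then its cardinality is the number of accepting paths. This proves (b) and (c).
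\end{proof}

For an oriented graph, a free submonoid of rank two exists only if there are two oriented cycles joined by an oriented path~\cite{MOg}. Our final example shows that no cycle is needed in general, even when the unoriented part consists of Dynkin diagrams. It adds one vertex to the digraph used in~\cite{AD1} to show that such a monoid can be infinite.

\begin{example}
Let $\Theta$ have the edges $a\ed b$, $b\ed c$ and $d\ed e$, and an arrow from each of $a,b,c$ to each of $d,e$. Then $bdae$ and $bdce$ generate a free submonoid of rank two in $\HK_\Theta$.
\end{example}

\begin{proof}
Let $w$ be a product of copies of these two words. Any two consecutive letters of $w$ are joined by an arrow. So $w$ admits no braid move and contains no long link. A redex in $w$ would therefore have the form $svs$, where no letter of $v$ is joined to $s$ by an edge. But between any two occurrences of a letter in $w$ there is a letter joined to it by an edge. Hence $w$ is irreducible. By Theorem~\ref{basis}(a), distinct such words represent distinct elements of $\HK_\Theta$.
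\end{proof}

\end{document}
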